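\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Pa}{(\mathrm{P})}
\newcommand{\Pro}{\mathrm{Pr}_1}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\res}{\upharpoonright}

\title{S-spaces can stop at any finite power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 1$, let $\Sp_n$ say that some regular space has an S-space as its $n$th power. Let $\Sp_0$ say that Todor\v{c}evi\'c's relation $\omega_1\to(\omega_1,(\omega_1;\mathrm{fin}\,\omega_1))^2$ fails. We show, relative to an inaccessible cardinal, that none of the implications $\Sp_{n+1}\Rightarrow\Sp_n$ can be reversed. For $n\geq 1$ our model satisfies $\MA$. For $n=0$ it has no S-spaces, while Galvin's principle $\Pro(\omega_1,k,\omega)$ holds for a prescribed finite number $k$ of colors and fails for $k+1$ colors.
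\end{abstract}

\maketitle

An \emph{S-space} is a regular, hereditarily separable space that is not Lindel\"of. Such spaces can be built from CH or from a Suslin tree; see \cite{RoitmanBasic}. Todor\v{c}evi\'c \cite{TodForcing,TodBook} showed that consistently there are none. He did so through the relation $\omega_1\to(\omega_1,(\omega_1;\mathrm{fin}\,\omega_1))^2$, which follows from PFA and which we call $\Pa$. It says that every $d:[\omega_1]^2\to 2$ satisfies one of the following:
\begin{itemize}
\item $d$ is constantly $0$ on the pairs of some uncountable set;
\item there are an uncountable $A\subseteq\omega_1$ and an uncountable family $\mathcal B$ of pairwise disjoint finite sets such that, whenever $\alpha\in A$ lies below $b\in\mathcal B$, some $\beta\in b$ has $d(\alpha,\beta)=1$.
\end{itemize}
More recently, Dow and Shelah \cite{DowShelah} obtained models without S-spaces in which the continuum is large.

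Martin's Axiom does only part of this work. Kunen \cite{Kunen} proved that $\MA$ rules out \emph{strong} S-spaces, those whose finite powers are all S-spaces. On the other hand, Szentmikl\'ossy \cite{Szent} showed that an S-space can coexist with $\MA$. Abraham and Todor\v{c}evi\'c \cite{AT} and Soukup \cite{Soukup} did the same for S-spaces with further properties. Individual S-spaces with bad squares have long been known under CH \cite{RoitmanGroups}. For the dual notion every finite level is realized in ZFC: Moore \cite{Moore} constructed an L-space, and Peng and Wu \cite{PW} constructed, for each $n$, an L-space whose $n$th power is an L-space.

With the notation of the abstract, we have
\[
\cdots\Rightarrow\Sp_3\Rightarrow\Sp_2\Rightarrow\Sp_1\Rightarrow\Sp_0 ,
\]
where the last arrow is Todor\v{c}evi\'c's theorem that $\Pa$ excludes S-spaces.

\begin{problem}\label{problem}
Can any of these implications be reversed? In particular, is the non-existence of S-spaces equivalent to $\Pa$? Does an S-space yield one whose square is hereditarily separable?
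\end{problem}

We have not located a printed statement of the problem in exactly this form, and we know of no earlier answer for any of the arrows. The preservation results above protect one chosen space. Here we must also destroy every space of the next level. We answer the problem in the negative for all the arrows. Both theorems are relative to the consistency of an inaccessible cardinal.

\begin{theorem}\label{thmA}
Let $1\leq n<\omega$. It is consistent with $\MA$ that:
\begin{enumerate}
\item there is a space $X$ such that $X^n$ is an S-space;
\item if $Y$ is regular and not hereditarily Lindel\"of, then $Y^{n+1}$ has an uncountable discrete subspace.
\end{enumerate}
\end{theorem}

For the last arrow we use the principle $\Pro(\omega_1,k,\omega)$, which goes back to Galvin \cite{Galvin}. It asserts that there is $d:[\omega_1]^2\to k$ with the following property: for each $i<k$, every uncountable family of pairwise disjoint non-empty finite sets has members $a<b$ with $d$ constantly $i$ on $a\times b$. With infinitely many colors this principle produces a strong S-space (see \cite{Shelah,TodBook}). With finitely many it need not produce any S-space.

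\begin{theorem}\label{thmB}
Let $2\leq k<\omega$. It is consistent with $\MA$ for Knaster posets that:
\begin{enumerate}
\item there are no S-spaces, but $\Pa$ fails;
\item $\Pro(\omega_1,k,\omega)$ holds, but $\Pro(\omega_1,k+1,\omega)$ fails.
\end{enumerate}
\end{theorem}

Item (2) contrasts with the theorem of Peng and Wu \cite{PW} that infinitely many colors are available in ZFC once the size of the finite sets is bounded. Peng \cite{PengDist} preserved a two-color example while forcing Martin's Axiom for powerfully ccc posets.

Our starting point is an idea of Cruz \cite{Cruz}, who showed that there can be an $n$-entangled set and no $(n+1)$-entangled one, building on \cite{ARS,GT}. He forces with $(n+1)$-tuples whose coordinates are separated by a chain of elementary submodels. A set of size $n$ meets at most $n$ of the resulting gaps. So when a condition is reflected, one coordinate is free to make the reflection compatible with the original.

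We put such tuples into Todor\v{c}evi\'c's poset for destroying an S-space, and this gives Theorem \ref{thmA}. Theorem \ref{thmB} uses the same poset, but the counting is done on colors instead of gaps: among $k+1$ successive attempts at the forcing, at most $k$ can be obstructed. In both cases the object we preserve is a coherent coloring, which lets us iterate with countable support.

We do not know whether the inaccessible cardinal can be removed. Our models satisfy $\mathfrak t>\omega_1$, so they leave open whether $\mathfrak t=\omega_1$ implies $\Pro(\omega_1,2,\omega)$; see \cite{PengCH}.

Section \ref{notation} fixes notation. Section \ref{prelim} introduces the colorings and proves the iteration theorem. Section \ref{destruction} defines the forcing and proves Theorem \ref{thmA}. Section \ref{colors} proves Theorem \ref{thmB}.

\section{Notation}\label{notation}

Regular spaces are $T_1$. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$, and $x(l)$ is the $l$th element of $x$. We write $A\subseteq^*B$ when $A\setminus B$ is finite. Given sets $W_\xi$ and a finite set $b$ of indices, we put $W_b=\bigcup_{\xi\in b}W_\xi$.

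For $1\leq n\leq\omega$, an \emph{$n$-family} is an uncountable family of pairwise disjoint, non-empty, finite subsets of $\omega_1$, each of size at most $n$. A \emph{model} is a countable elementary submodel of $H(\theta)$ for a sufficiently large regular $\theta$. For a countable elementary submodel $M$ of some $H(\theta)$ we put $\delta_M=M\cap\omega_1$.

A \emph{right-separating sequence} is a sequence $U=\langle U_\xi:\xi<\omega_1\rangle$ with $\xi\in U_\xi\subseteq\xi+1$. We use the following standard fact \cite{RoitmanBasic}. A regular space that is not hereditarily Lindel\"of has a subspace which can be identified with $\omega_1$ so that the terms of some right-separating sequence are clopen in that subspace.

\section{Some preliminaries on coherent colorings}\label{prelim}

Let $2\leq k\leq\omega$. A \emph{coherent $k$-coloring} is a sequence $c=\langle c_\beta:\beta<\omega_1\rangle$ of functions $c_\beta:\beta\to k$ such that, for $\beta<\gamma$, the functions $c_\beta$ and $c_\gamma\res\beta$ differ at only finitely many points.

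\begin{definition}
Let $1\leq n\leq\omega$. We call $c$ \emph{$n$-rich} if for every $n$-family $\A$ and every $i<k$ there is $\gamma<\omega_1$ such that infinitely many $a\in\A$ satisfy $a\subseteq\gamma$ and $c_\gamma[a]=\{i\}$.
\end{definition}

Rich colorings come from a familiar use of a Cohen real; see \cite{TodPairs}.

\begin{lemma}\label{exist}
After adding a Cohen real there is an $\omega$-rich coherent $k$-coloring.
\end{lemma}

\begin{proof}
In the ground model fix injections $e_\beta:\beta\to\omega$, any two of which agree at all but finitely many points of their common domain. Let $r:\omega\to k$ be Cohen generic and put $c_\beta=r\circ e_\beta$.

Every $\omega$-family in the extension contains one from the ground model, say $\A$. Choose $\gamma$ containing infinitely many members of $\A$. Their images under $e_\gamma$ are pairwise disjoint finite sets. By genericity, for each $i<k$ the function $r$ is constantly $i$ on infinitely many of them.
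\end{proof}

\begin{lemma}[Duplication for colorings]\label{dupc}
Suppose that $c$ is $n$-rich, $\A$ is an $n$-family, and $M$ is a model containing $c$ and $\A$. Let $i<k$ and let $b\subseteq\omega_1\setminus\delta_M$ be finite. Then infinitely many $a\in\A\cap M$ satisfy $c_\beta[a]=\{i\}$ for all $\beta\in b\cup\{\delta_M\}$.
\end{lemma}

\begin{proof}
By elementarity, a $\gamma$ as in the definition of richness can be found in $M$. Each of the finitely many $c_\beta$ agrees with $c_\gamma$ at almost all points of $\gamma$, and the members of $\A$ are disjoint.
\end{proof}

The coding in part (3) below is the usual one for obtaining arbitrary patterns from constant ones; see \cite{Shelah}.

\begin{proposition}\label{uses}
Let $c$ be an $n$-rich coherent $k$-coloring.
\begin{enumerate}
\item $\Pa$ fails.
\item If $n=\omega$, then $\Pro(\omega_1,k,\omega)$ holds.
\item If $k=\omega$ and $n<\omega$, then there is $X\subseteq 2^{\omega_1}$ such that $X^n$ is an S-space.
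\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $d(\alpha,\beta)=\min(c_\beta(\alpha),1)$ for $\alpha<\beta$. Let $A$ be uncountable and let $M$ be a model containing $c$ and $A$. By Lemma \ref{dupc}, for every finite $b$ above $\delta_M$ and each $i<2$ there is $\alpha\in A\cap M$ with $d(\alpha,\beta)=i$ for all $\beta\in b$. Taking $i=1$ refutes the first alternative of $\Pa$, and taking $i=0$ refutes the second.

(2) Put $d(\alpha,\beta)=c_\beta(\alpha)$, and apply Lemma \ref{dupc} with $b$ a member of the given family lying above $\delta_M$.

(3) Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_1$. Let $\langle(l_i,h_i):i<\omega\rangle$ list all pairs $(l,h)$ with $l<\omega$ and $h:2^l\times2^l\to2$. Define
\[
x_\alpha(\beta)=
\begin{cases}
0&\text{if }\beta<\alpha,\\
1&\text{if }\beta=\alpha,\\
h_i(r_\alpha\res l_i,\,r_\beta\res l_i)&\text{if }\beta>\alpha\text{ and }c_\beta(\alpha)=i.
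\end{cases}
\]
The space $X=\{x_\alpha:\alpha<\omega_1\}$ is uncountable and is covered by the countable open sets $\{x\in X:x(\beta)=1\}$. So neither $X$ nor $X^n$ is Lindel\"of.

Suppose that $X^n$ is not hereditarily separable. Then there are points $\langle x_{\alpha(\xi,j)}:j<n\rangle$ and finite sets $b_\xi\supseteq\{\alpha(\xi,j):j<n\}$, for $\xi<\omega_1$, such that no $\eta<\xi$ satisfies
\begin{equation}\label{agree}
x_{\alpha(\eta,j)}\res b_\xi=x_{\alpha(\xi,j)}\res b_\xi\quad\text{for all }j<n.
\end{equation}
After thinning out and reindexing, we may assume that:
\begin{itemize}
\item the $b_\xi$ form a $\Delta$-system with root $R$;
\item for a fixed $l$ and every $\xi$, the sequences $r_\beta\res l$ $(\beta\in b_\xi)$ are distinct;
\item for each $j$, either $\alpha(\xi,j)$ is a fixed element of $R$, or it is never in $R$;
\item $x_{\alpha(\xi,j)}\res R$ and $r_{\alpha(\xi,j)}\res l$ do not depend on $\xi$.
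\end{itemize}
The points are distinct, so the sets $a_\xi=\{\alpha(\xi,j):j<n\}\setminus R$ are non-empty and form an $n$-family.

Take a model $M$ containing all this, and $\xi\geq\delta_M$ with $b_\xi\setminus R$ disjoint from $M$. Choose $i$ such that $l_i=l$ and $h_i(r_\alpha\res l,r_\beta\res l)=x_\alpha(\beta)$ for all $\alpha\in a_\xi$ and $\beta\in b_\xi\setminus R$. Lemma \ref{dupc} gives $\eta\in M$ with $c_\beta[a_\eta]=\{i\}$ for all $\beta\in b_\xi\setminus R$. This $\eta$ satisfies \eqref{agree}, a contradiction.
\end{proof}

The proof of the next theorem follows the pattern of Miyamoto's preservation theorem for Suslin trees \cite{Miyamoto}. Coherence makes it possible, since for a given model only one function $c_\delta$ needs attention.

\begin{theorem}\label{iteration}
Let $c$ be $n$-rich. A countable support iteration of proper posets, each of which is forced to preserve the $n$-richness of $c$, preserves the $n$-richness of $c$.
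\end{theorem}

\begin{proof}
We use Shelah's properness extension lemma \cite[Section 2]{Abraham}, which says the following. Let $M$ be a model containing the iteration and ordinals $\mu<\nu$. Suppose that $q$ is $(M,\PP_\mu)$-generic and forces that $\dot p\in\PP_\nu\cap M$ and $\dot p\res\mu\in\dot G_\mu$. Then there is an $(M,\PP_\nu)$-generic $q'$ with $q'\res\mu=q$ which forces $\dot p\in\dot G_\nu$.

We argue by induction on the length $\lambda$. Only the limit case needs proof. Let $i<k$, and let $p\in\PP_\lambda$ force that $\dot\A$ is an $n$-family. Take a model $M$ containing $c$, the iteration, $p$ and $\dot\A$, and put $\delta=\delta_M$. Fix an increasing sequence $\langle\lambda_j\rangle_{j<\omega}$ cofinal in $M\cap\lambda$ with $\lambda_0=0$, and a sequence $\langle\gamma_j\rangle_{j<\omega}$ increasing to $\delta$.

We build $(M,\PP_{\lambda_j})$-generic conditions $q_j$ and $\PP_{\lambda_j}$-names $\dot p_j$ so that $q_j$ forces $\dot p_j\in\PP_\lambda\cap M$ and $\dot p_j\res\lambda_j\in\dot G_{\lambda_j}$. We start with the trivial condition $q_0$ and with $p_0=p$.

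Given $q_j$ and $\dot p_j$, work in $V[G]$, where $G\subseteq\PP_{\lambda_j}$ is generic and contains $q_j$. Consider the set of all $a$ such that some $p'\leq p_j$ with $p'\res\lambda_j\in G$ forces $a\in\dot\A$. It belongs to $M[G]$, and by density it has members lying above any given countable ordinal. So it contains an $n$-family which belongs to $M[G]$ and lies above $\gamma_j$. By the induction hypothesis $c$ is $n$-rich in $V[G]$, and $\delta_{M[G]}=\delta$. Lemma \ref{dupc} therefore gives a member $a\subseteq\delta\setminus\gamma_j$ of this family with $c_\delta[a]=\{i\}$.

A corresponding $p'$ can be found in $M[G]\cap\PP_\lambda\subseteq M$. Let $\dot p_{j+1}$ name it. Apply the extension lemma to $\dot p_{j+1}\res\lambda_{j+1}$ to get $q_{j+1}$ with $q_{j+1}\res\lambda_j=q_j$.

The condition $q=\bigcup_jq_j$ forces $\dot p_j\res\lambda_l\in\dot G_{\lambda_l}$ for all $j$ and $l$. It also forces the support of $\dot p_j$ to be contained in $M$. Hence it forces $\dot p_j\in\dot G_\lambda$ for all $j$. Thus $q$ forces that $p\in\dot G_\lambda$ and that infinitely many $a\in\dot\A$ satisfy $a\subseteq\delta$ and $c_\delta[a]=\{i\}$.
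\end{proof}

\section{Destruction of hereditary separability}\label{destruction}

Throughout this section, $c$ is an $n$-rich coherent $k$-coloring, where $1\leq n\leq\omega$ and $2\leq k\leq\omega$.

A \emph{system} is a pair $(Z,W)$, where $Z\subseteq\omega_1$ is uncountable and $W=\langle W_\xi:\xi\in Z\rangle$ is a sequence of subsets of $\omega_1$. We think of $W_\xi$ as a neighborhood of $\xi$ which earlier points should avoid. The next definition describes two obstacles to forcing this. One threatens properness, and the other threatens the richness of $c$.

\begin{definition}\label{tied}
A \emph{marking} of $Z$ is a sequence $\langle a_\xi:\xi\in A\rangle$ of finite, possibly empty, subsets of $\omega_1$ such that $A\subseteq Z$ is uncountable and the sets $\{\xi\}\cup a_\xi$ are pairwise disjoint. Given a marking, $i<k$ and $\gamma<\omega_1$, put
\[
A(i,\gamma)=\{\xi\in A:\{\xi\}\cup a_\xi\subseteq\gamma\text{ and }c_\gamma[a_\xi]\subseteq\{i\}\}.
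\]
We say that $(Z,W)$ is:
\begin{itemize}
\item \emph{covered} if there is an uncountable $A\subseteq Z$ such that for every $\gamma<\omega_1$ some finite $b\subseteq Z\setminus\gamma$ satisfies $A\cap\gamma\subseteq^*W_b$;
\item \emph{$i$-tied} if there is a marking such that for every $\gamma<\omega_1$ some finite $b\subseteq Z\setminus\gamma$ satisfies $A(i,\gamma)\subseteq^*W_b$.
\end{itemize}
\end{definition}

\begin{lemma}[Duplication for systems]\label{dupw}
Let $M$ be a model containing $c$, a system $(Z,W)$ and a marking $\langle a_\xi:\xi\in A\rangle$ of $Z$. Let $b\subseteq Z\setminus\delta_M$ be finite.
\begin{enumerate}
\item If $(Z,W)$ is not covered, then $(A\cap\delta_M)\setminus W_b$ is infinite.
\item If $(Z,W)$ is not $i$-tied, then $A(i,\delta_M)\setminus W_b$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), there is $\gamma$ such that $A(i,\gamma)\setminus W_{b'}$ is infinite for every finite $b'\subseteq Z\setminus\gamma$. By elementarity we can take $\gamma<\delta_M$, and by coherence $A(i,\gamma)\subseteq^*A(i,\delta_M)$. The proof of (1) is the same, with $A\cap\gamma$ in place of $A(i,\gamma)$.
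\end{proof}

Now fix a system $(Z,W)$, an integer $m\geq1$ and a set $\R\subseteq[Z]^m$. The non-empty blocks below are the good pairs of \cite{Cruz}.

\begin{definition}[Blocks]
A \emph{non-empty block} is a pair $(\langle N_l:l<m\rangle,x)$ such that:
\begin{itemize}
\item $N_0\in\dots\in N_{m-1}$ are countable elementary submodels of $H(\omega_2)$;
\item $x\in\R$ and $x(l)\notin N_l$ for $l<m$;
\item $x(l)\in N_{l+1}$ for $l<m-1$.
\end{itemize}
We call $x$ the \emph{tuple} of the block, and say that $N_l$ is \emph{attached} to $x(l)$. An \emph{empty block} is a pair $(\langle N_0\rangle,\emptyset)$, with $N_0$ as above. In both cases $N_0$ is the \emph{first model} of the block. One block \emph{precedes} another if it is an element of the first model of the other.

We call $\R$ \emph{wide} if every countable elementary submodel of $H(\omega_2)$ is the first model of a non-empty block.
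\end{definition}

Precedence is a strict partial order, and $[Z]^m$ is wide.

\begin{definition}[The forcing $\PP(\R,W)$]
A condition is a finite set of blocks, linearly ordered by precedence, with the following property. If a non-empty block with tuple $x$ precedes a non-empty block with tuple $y$, then $x\not\subseteq W_y$. Conditions are ordered by reverse inclusion.
\end{definition}

We will use this poset in two situations:
\begin{itemize}
\item[(I)] $n<\omega$, $m=n+1$, and $(Z,W)$ is not covered;
\item[(II)] $m=1$, and $(Z,W)$ is not $i$-tied for any $i<k$.
\end{itemize}
The following lemma gives both properness and the preservation of richness.

\begin{lemma}\label{main}
Assume \textup{(I)} or \textup{(II)}, and put $\PP=\PP(\R,W)$. Let $M$ be a model containing $c,Z,W,\R$ and a set $D\subseteq\PP\times[\omega_1]^{<\omega}$. Put $\delta=\delta_M$. Suppose that:
\begin{itemize}
\item $(q,a)\in D$, $|a|\leq n$ and $a\cap\delta=\emptyset$;
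\item $M\cap H(\omega_2)$ is the first model of a block of $q$.
\end{itemize}
Then for all $i<k$ and $\gamma<\delta$ there is $(q',a')\in D\cap M$ such that $q'$ is compatible with $q$, $a'\cap\gamma=\emptyset$ and $c_\delta[a']\subseteq\{i\}$.
\end{lemma}

\begin{proof}
Let $r=q\cap M$. This is an initial segment of $q$, and it belongs to $M$. Let $\xi_0<\dots<\xi_{t-1}$ list the elements of the tuples of $q\setminus r$, and put $b=\{\xi_j:j<t\}$.

Suppose that $q'\in\PP\cap M$ has $r$ as an initial segment. Every block of $q'$ precedes every block of $q\setminus r$. So $q\cup q'$ is a condition provided that
\begin{equation}\label{compat}
\text{every tuple of a non-empty block of }q'\setminus r\text{ has an element outside }W_b.
\end{equation}

First suppose that $t=0$. Then $W_b=\emptyset$ and \eqref{compat} is automatic. If $a=\emptyset$, we are done by elementarity. Otherwise consider the set of all $a'$ of size $|a|$ such that $(q',a')\in D$ for some $q'$ having $r$ as an initial segment. It belongs to $M$ and contains $a$. So it contains an $n$-family which belongs to $M$ and lies above $\gamma$. Lemma \ref{dupc} and elementarity finish this case.

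Now suppose that $t>0$. Let $K_0=M\cap H(\omega_2)$, and for $0<j<t$ let $K_j$ be the model attached to $\xi_j$. Put $\delta_j=\delta_{K_j}$ for $j<t$, and $\delta_t=\omega_1$. Then $K_0\subseteq K_j$ and $\delta_j\leq\xi_j<\delta_{j+1}$. Cut $a$ into the pieces
\[
a_j=a\cap[\delta_j,\delta_{j+1}),
\]
and put $v=\langle(\xi_j,a_j):j<t\rangle$. Note that $v\res j\in K_j$ for $j<t$.

Let $T_t$ be the set of all sequences $\langle(\xi'_j,a'_j):j<t\rangle$ with $|a'_j|=|a_j|$ for which there is a condition $q'$ such that:
\begin{itemize}
\item $(q',\bigcup_ja'_j)\in D$;
\item $r$ is an initial segment of $q'$;
\item $\xi'_0<\dots<\xi'_{t-1}$ list the elements of the tuples of $q'\setminus r$.
\end{itemize}
By downward recursion on $j<t$, let $T_j$ be the set of all sequences $\sigma$ of length $j$ with the following property: for every $\beta<\omega_1$ there is $(\xi,e)$ with $(\{\xi\}\cup e)\cap\beta=\emptyset$ and $\sigma^\frown\langle(\xi,e)\rangle\in T_{j+1}$. All the $T_j$ belong to $M\cap H(\omega_2)=K_0$.

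We claim that $v\res j\in T_j$ for all $j\leq t$. This is clear for $j=t$. Suppose that $v\res(j+1)\in T_{j+1}$ but $v\res j\notin T_j$. Since $v\res j$ and $T_{j+1}$ belong to $K_j$, the failure is witnessed by some $\beta<\delta_j$. But $\{\xi_j\}\cup a_j$ is disjoint from $\delta_j$, a contradiction. In particular, the empty sequence is in $T_0$.

We now build an element of $T_t\cap M$ from the bottom up. Suppose that $\sigma\in T_j\cap M$ with $j<t$. There is in $M$ a marking $\langle e_\xi:\xi\in A\rangle$ of $Z$, lying above $\gamma$, such that $\sigma^\frown\langle(\xi,e_\xi)\rangle\in T_{j+1}$ for all $\xi\in A$. In particular $|e_\xi|=|a_j|$. Choose $\xi'_j\in A\cap M$ as follows.
\begin{itemize}
\item In situation (I), if $a_j\neq\emptyset$, use Lemma \ref{dupc} to get $c_\delta[e_{\xi'_j}]=\{i\}$.
\item In situation (I), if $a_j=\emptyset$, use Lemma \ref{dupw}(1) to get $\xi'_j\notin W_b$.
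\item In situation (II), use Lemma \ref{dupw}(2) to get both $c_\delta[e_{\xi'_j}]\subseteq\{i\}$ and $\xi'_j\notin W_b$.
\end{itemize}
Put $a'_j=e_{\xi'_j}$, and continue with $\sigma^\frown\langle(\xi'_j,a'_j)\rangle$.

After $t$ steps we have an element of $T_t\cap M$, and by elementarity it has a witness $q'\in M$. The set $a'=\bigcup_ja'_j$ is disjoint from $\gamma$, and $c_\delta[a']\subseteq\{i\}$.

It remains to check \eqref{compat}. In situation (II) it is immediate. In situation (I), each tuple of $q'\setminus r$ consists of $n+1$ of the points $\xi'_j$, while at most $n$ of the pieces $a_j$ are non-empty. So one of these points was chosen outside $W_b$.
\end{proof}

\begin{theorem}\label{forcing}
Assume \textup{(I)} or \textup{(II)}, and suppose that $\R$ is wide. Then there is a proper poset of size at most $2^{\aleph_1}$ which preserves the $n$-richness of $c$ and adds an uncountable $\mathcal X\subseteq\R$ with the following property. Any two distinct members of $\mathcal X$ can be named $x,y$ so that $x<y$ and $x\not\subseteq W_y$.
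\end{theorem}

\begin{proof}
Put $\PP=\PP(\R,W)$, and let $M$ be a model containing the parameters. Suppose that a condition has a block whose first model is $M\cap H(\omega_2)$. Then it is $(M,\PP)$-generic: given a dense open $E\in M$ and an extension $q\in E$, apply Lemma \ref{main} with $D=E\times\{\emptyset\}$. Every $p\in\PP\cap M$ extends to such a condition $p^M$, by adding an empty block. So $\PP$ is proper.

Next suppose that $p$ forces $\dot\A$ to be an $n$-family, and let $i<k$. Take $M$ containing $p$ and $\dot\A$ as well. Let $\gamma<\delta_M$ and $q\leq p^M$. Extending $q$, we may assume that it forces $a\in\dot\A$ for some $a$ disjoint from $\delta_M$. Apply Lemma \ref{main} to
\[
D=\{(q',a'):q'\leq p\text{ and }q'\Vdash a'\in\dot\A\}.
\]
We get an extension of $q$ which forces some $a'\subseteq\delta_M\setminus\gamma$ with $c_{\delta_M}[a']=\{i\}$ into $\dot\A$. As $\gamma$ and $q$ were arbitrary, $p^M$ forces that there are infinitely many such $a'$. So $c$ remains $n$-rich.

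Finally, let $\dot{\mathcal X}\in M$ name the set of tuples of the non-empty blocks occurring in the generic filter. Since $\R$ is wide, there is a condition consisting of one non-empty block with first model $M\cap H(\omega_2)$. It is $(M,\PP)$-generic, and it puts into $\dot{\mathcal X}$ a tuple lying above $\delta_M$. So it forces $\dot{\mathcal X}$ to be uncountable. The restriction of $\PP$ to this condition is the required poset.
\end{proof}

To obtain Martin's Axiom we use the explicit contradiction method of Abraham and Shelah \cite{AS}.

\begin{lemma}\label{explicit}
Let $\QQ$ be a ccc poset which does not preserve the $n$-richness of $c$.
\begin{enumerate}
\item $\QQ$ is not Knaster in any $\omega_1$-preserving extension in which $c$ is $n$-rich.
\item If $n<\omega$, then a proper poset of size at most $2^{\aleph_1}$ preserves the $n$-richness of $c$ and adds an uncountable antichain to $\QQ$.
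\end{enumerate}
\end{lemma}

\begin{proof}
Let some condition force that $\dot\A$ and $i$ witness the failure of richness. For each countable limit ordinal $\gamma$ choose an extension $q_\gamma$ of that condition, a set $a_\gamma$ disjoint from $\gamma$, and $f(\gamma)<\gamma$, such that $q_\gamma$ forces:
\begin{itemize}
\item $a_\gamma\in\dot\A$;
\item every $a\in\dot\A$ with $a\subseteq\gamma$ and $c_\gamma[a]=\{i\}$ is contained in $f(\gamma)$.
\end{itemize}
By pressing down, there is an uncountable $Z$ on which $f$ is constant and such that $a_\xi\subseteq\eta$ for $\xi<\eta$ in $Z$. For such $\xi$ and $\eta$, if $c_\eta[a_\xi]=\{i\}$ then $q_\xi$ and $q_\eta$ are incompatible. Put
\[
W_\eta=\{\xi\in Z\cap\eta:q_\xi\text{ is compatible with }q_\eta\}.
\]

As long as $c$ is $n$-rich, $(Z,W)$ is not covered. Indeed, given an uncountable $A\subseteq Z$, there is $\gamma$ such that infinitely many $\xi\in A\cap\gamma$ satisfy $a_\xi\subseteq\gamma$ and $c_\gamma[a_\xi]=\{i\}$. For any finite $b\subseteq Z\setminus\gamma$, almost all of these $\xi$ lie outside $W_b$, by coherence. An uncountable $A\subseteq Z$ indexing pairwise compatible conditions would witness that $(Z,W)$ is covered. This proves (1).

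For (2), let $\R$ consist of all $x\in[Z]^{n+1}$ such that $\{q_\xi:\xi\in x\}$ has a lower bound. Since $\QQ$ is ccc, some condition forces that uncountably many $q_\xi$ with $\xi\in Z$ lie in the generic filter. Given $N_0$, extend this condition below some $q_{\xi_0}$ with $\xi_0\in Z\setminus N_0$. Choose $N_1$ containing $N_0$ and $\xi_0$, and repeat. This shows that $\R$ is wide.

Theorem \ref{forcing} now adds a family $\mathcal X\subseteq\R$. Choosing a lower bound of $\{q_\xi:\xi\in x\}$ for each $x\in\mathcal X$, we get an uncountable antichain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\kappa$ be inaccessible. By Lemma \ref{exist} we may assume that there is an $n$-rich coherent $\omega$-coloring $c$. We perform a countable support iteration of length $\kappa$, using proper posets of size less than $\kappa$ which preserve the $n$-richness of $c$.

By Theorem \ref{iteration}, $c$ is $n$-rich at every stage and in the final model. The iteration is proper and $\kappa$-cc, so every subset of $\omega_1$ in the final model appears at some stage before $\kappa$. By the usual bookkeeping, we can arrange that each object of the following two kinds is treated at some stage.
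\begin{itemize}
\item \emph{A right-separating sequence $U$.} If $(\omega_1,U)$ is not covered, we force as in Theorem \ref{forcing} with $\R=[\omega_1]^{n+1}$ and $W=U$. Otherwise we do nothing.
\item \emph{A poset $\QQ$ on $\omega_1$ together with $\aleph_1$ dense sets.} If $\QQ$ is not ccc, we do nothing. If it is ccc and preserves the $n$-richness of $c$, we force with it. Otherwise we add an uncountable antichain to it by Lemma \ref{explicit}(2).
\end{itemize}

A poset on $\omega_1$ which is ccc in the final model was forced with when it was treated. So $\MA$ holds. Item (1) follows from Proposition \ref{uses}(3).

For (2), we may assume that $Y$ has underlying set $\omega_1$ and that the terms of a right-separating sequence $U$ are clopen. Consider the stage at which $U$ was treated.

Suppose that $(\omega_1,U)$ was covered at that stage, as witnessed by $A$. We choose $\aleph_1$ points of $A$ recursively. Given the earlier ones, take $\gamma$ above them and a finite $b$ with $A\cap\gamma\subseteq^*U_b$. Let the next point $\alpha\in A$ lie above $\gamma$ and $b$. Its neighborhood $U_\alpha\setminus U_b$ contains only finitely many of the chosen points. So $Y$, and hence $Y^{n+1}$, has an uncountable discrete subspace.

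Otherwise we added a family $\mathcal X$ as in Theorem \ref{forcing}. Regard its members as points of $Y^{n+1}$. For $y\in\mathcal X$, the neighborhood $(U_y)^{n+1}$ contains no earlier member $x$, because $x\not\subseteq U_y$. It contains no later member, because $U_y\subseteq\max(y)+1$. So $\mathcal X$ is discrete.
\end{proof}

\section{Finitely many colors and no S-spaces}\label{colors}

In this section $2\leq k<\omega$, and $c$ is an $\omega$-rich coherent $k$-coloring. We must now preserve richness for finite sets of every size, so no coordinate can be kept free. Instead we show that each color can obstruct the forcing only once.

\begin{lemma}\label{refine}
Suppose that $(Z,W)$ is $i$-tied. Then there are an uncountable $Z'\subseteq Z$ and finite sets $b(\gamma)\subseteq Z\cap\gamma$, for $\gamma\in Z'$, such that:
\begin{enumerate}
\item $Z'\cap\gamma<b(\gamma)$ for all $\gamma\in Z'$;
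\item if $(Z'',W'')$ is a system with $Z''\subseteq Z'$ and $W''_\gamma\cap W_{b(\gamma)}=\emptyset$ for all $\gamma\in Z''$, then $(Z'',W'')$ is not $i$-tied.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the marking $\langle a_\xi:\xi\in A\rangle$ witness that $(Z,W)$ is $i$-tied. We choose the elements of $Z'\subseteq A$ in increasing order. At a given step, take $\lambda<\omega_1$ containing $\{\xi\}\cup a_\xi$ for all $\xi$ chosen so far. Take a finite $b\subseteq Z\setminus\lambda$ with $A(i,\lambda)\subseteq^*W_b$. Let the next element $\gamma\in A$ lie above $\lambda$ and $b$, and put $b(\gamma)=b$. Then (1) holds. By coherence, every $\gamma\in Z'$ satisfies
\begin{equation}\label{caught}
\{\xi\in Z'\cap\gamma:c_\gamma[a_\xi]\subseteq\{i\}\}\subseteq^*W_{b(\gamma)}.
\end{equation}

Let $(Z'',W'')$ be as in (2), and suppose that a marking $\langle a'_\xi:\xi\in A'\rangle$ witnesses that it is $i$-tied. For $\xi\in A'$ put $s_\xi=\{\xi\}\cup a_\xi\cup a'_\xi$. Each ordinal belongs to at most two of these sets, so uncountably many of them are pairwise disjoint. Since $c$ is $\omega$-rich, there are $\delta<\omega_1$ and an infinite $I\subseteq A'$ such that $s_\xi\subseteq\delta$ and $c_\delta[s_\xi]=\{i\}$ for all $\xi\in I$.

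We have $I\subseteq A'(i,\delta)$, so there is a finite $b\subseteq Z''\setminus\delta$ with $I\subseteq^*W''_b$. On the other hand, let $\gamma\in b$. By coherence, $c_\gamma[a_\xi]\subseteq\{i\}$ for almost all $\xi\in I$. So $I\subseteq^*W_{b(\gamma)}$ by \eqref{caught}, and therefore $I\cap W''_\gamma$ is finite. As $b$ is finite, $I$ is finite, a contradiction.
\end{proof}

Call a system \emph{untied} if it is not $i$-tied for any $i<k$. Given an untied system $(Z,W)$, apply Theorem \ref{forcing} in situation (II) with $\R=[Z]^1$. It gives a proper poset which preserves the $\omega$-richness of $c$ and adds an uncountable $A\subseteq Z$ such that $\xi\notin W_\gamma$ for all $\xi<\gamma$ in $A$. We call such an $A$ \emph{free} for $(Z,W)$.

\begin{proposition}\label{killS}
Let $U$ be a right-separating sequence. There is a proper poset of size at most $2^{\aleph_1}$ which preserves the $\omega$-richness of $c$ and adds an uncountable set that is discrete in every topology on $\omega_1$ making all the $U_\xi$ clopen.
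\end{proposition}

\begin{proof}
We define systems $(Z_j,W^j)$ such that $\gamma\in W^j_\gamma\subseteq\gamma+1$ and $W^j_\gamma$ is a finite Boolean combination of terms of $U$. Start with $(Z_0,W^0)=(\omega_1,U)$.

If $(Z_j,W^j)$ is untied, stop. Otherwise it is $i_j$-tied for some $i_j<k$. Let $Z_{j+1}$ and $\langle b_j(\gamma):\gamma\in Z_{j+1}\rangle$ be given by Lemma \ref{refine}, and put
\[
W^{j+1}_\gamma=W^j_\gamma\setminus W^j_{b_j(\gamma)}.
\]
This set still contains $\gamma$, because $b_j(\gamma)\subseteq\gamma$.

For $l>j$ we have $Z_l\subseteq Z_{j+1}$ and $W^l_\gamma\cap W^j_{b_j(\gamma)}=\emptyset$ for $\gamma\in Z_l$. So $(Z_l,W^l)$ is not $i_j$-tied. The colors $i_j$ are therefore distinct, and the process stops at some $j\leq k$.

Force an uncountable $A$ which is free for $(Z_j,W^j)$. For each $\gamma\in A$, the set $W^j_\gamma$ is a neighborhood of $\gamma$ containing no other point of $A$.
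\end{proof}

\begin{proposition}\label{killPr}
Let $d:[\omega_1]^2\to k+1$. There is a proper poset of size at most $2^{\aleph_1}$ which preserves the $\omega$-richness of $c$ and adds an $\omega$-family showing that $d$ does not witness $\Pro(\omega_1,k+1,\omega)$.
\end{proposition}

\begin{proof}
We define uncountable sets $Z_j$ and finite sets $F_j(\gamma)$, for $\gamma\in Z_j$, such that
\begin{equation}\label{shape}
\max F_j(\gamma)=\gamma\quad\text{and}\quad Z_j\cap\gamma<F_j(\gamma).
\end{equation}
They determine a system $(Z_j,W^j)$ by
\[
W^j_\gamma=\{\xi<\min F_j(\gamma):d(\xi,\beta)=j\text{ for all }\beta\in F_j(\gamma)\}.
\]
Start with $Z_0=\omega_1$ and $F_0(\gamma)=\{\gamma\}$.

If $(Z_j,W^j)$ is untied, stop. Otherwise it is $i_j$-tied for some $i_j<k$. Take $Z_{j+1}$ and $\langle b_j(\gamma):\gamma\in Z_{j+1}\rangle$ from Lemma \ref{refine}, and put
\[
F_{j+1}(\gamma)=F_j(\gamma)\cup\bigcup_{\beta\in b_j(\gamma)}F_j(\beta).
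\]
Property \eqref{shape} is maintained, by item (1) of that lemma.

Let $l>j$, $\gamma\in Z_l$ and $\beta\in b_j(\gamma)$. Then $\emptyset\neq F_j(\beta)\subseteq F_l(\gamma)$. A point of $W^l_\gamma$ has color $l$ with all of $F_j(\beta)$, and a point of $W^j_\beta$ has color $j$ with all of it. So $W^l_\gamma\cap W^j_{b_j(\gamma)}=\emptyset$, and $(Z_l,W^l)$ is not $i_j$-tied. As before, the process stops at some $j\leq k$.

Force an uncountable $A$ which is free for $(Z_j,W^j)$. For $\xi<\gamma$ in $A$ we have $\xi\in F_j(\xi)<F_j(\gamma)$ and $\xi\notin W^j_\gamma$. So $d$ is not constantly $j$ on $F_j(\xi)\times F_j(\gamma)$. The family $\{F_j(\gamma):\gamma\in A\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Start with an inaccessible cardinal and an $\omega$-rich coherent $k$-coloring $c$. Iterate as in the proof of Theorem \ref{thmA}, now preserving $\omega$-richness, and treat the following objects.
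\begin{itemize}
\item A right-separating sequence is treated by Proposition \ref{killS}.
\item A coloring $d:[\omega_1]^2\to k+1$ is treated by Proposition \ref{killPr}.
\item Given a poset $\QQ$ on $\omega_1$ together with $\aleph_1$ dense sets, we force with $\QQ$ if it is ccc and preserves the $\omega$-richness of $c$. Otherwise we do nothing.
\end{itemize}

In the final model $c$ is $\omega$-rich, by Theorem \ref{iteration}. So $\Pro(\omega_1,k,\omega)$ holds and $\Pa$ fails, by Proposition \ref{uses}.

The conclusions of Propositions \ref{killS} and \ref{killPr} persist, because $\omega_1$ is preserved. Hence $\Pro(\omega_1,k+1,\omega)$ fails, and every regular space that is not hereditarily Lindel\"of has an uncountable discrete subspace. In particular, there are no S-spaces.

Finally, let $\QQ$ be a poset on $\omega_1$ which is Knaster in the final model. It was ccc when it was treated, and by Lemma \ref{explicit}(1) it preserved the $\omega$-richness of $c$ at that stage. So we forced with it. This gives $\MA$ for Knaster posets.
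\end{proof}

Theorems \ref{thmA} and \ref{thmB} together show that $\Sp_n+\neg\Sp_{n+1}$ is consistent for every $n<\omega$, relative to an inaccessible cardinal. This answers Problem \ref{problem}.

\end{document}
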